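\documentclass[pra,amssymb,amsmath]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Undecidable Horizons and the Localization of Infalling Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been suggested, by analogy with the liar's paradox, that
G\"odel-like incompleteness affects the question of whether
information passes behind a black hole horizon. We prove an
incompleteness theorem for this question and find its exact degree of
unsolvability. We construct a single Einstein--Maxwell--scalar theory
obeying the dominant energy condition, and a sequence of regular,
asymptotically flat initial data that differ only in the constant
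value of one scalar field. The couplings and the data are piecewise
algebraic. For these data the formation of a trapped surface is
equivalent to the halting problem. Whether a freely falling observer
ever crosses an event horizon is strictly harder: it is
$\Sigma_2$-complete, the greatest difficulty possible for computable
spacetimes. Hence, for every consistent, recursively axiomatized
extension of set theory, there are data that form a black hole
although the axioms cannot prove it, and data that form none although
the axioms cannot prove that. The same holds for whether a message
that the observer writes late enough into a quantum test field can be
read outside. The geometry is treated classically throughout.
\end{abstract}

\maketitle

\section{Introduction \label{sec:intro}}

The black hole information paradox \cite{hawking} starts from a
statement about location: some information has gone behind a horizon.
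Complementarity \cite{stu}, the island calculations \cite{islands} and
the recent comparisons with Wigner's friend \cite{wigner} address what
becomes of that information, and how the accounts of different
observers may be combined. Srikanth and Hebri \cite{sh} drew attention
to the statement itself. They considered the proposition ${\bf g}$
that infalling information passes through the horizon, and argued that
in semiclassical gravity it behaves like the liar's sentence. They
proposed that a consistent theory should then be incomplete in
G\"odel's sense, for instance by admitting a black hole that no
consistent formalization detects. Their argument was explicitly
heuristic, and it did not produce a sentence independent of given
axioms.

Undecidability theorems are known for particle motion \cite{moore},
nonlinear waves \cite{tao}, ideal fluids \cite{euler} and spectral
gaps \cite{cpw}. In gravity, Geroch and Hartle \cite{gh} found an
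obstruction in the sum over topologies, a Turing-like unpredictability
of the Einstein equations has been argued for heuristically
\cite{gaspar}, and complete observables are known not to be Borel
definable \cite{psc}. The closest recent results are two. Mir {\em et
al.} \cite{mir} argue, under holographic assumptions, that the dominant
Euclidean saddle is undecidable, with the halting predicate entering a
boundary coupling. Mohsenvand \cite{mohsenvand} shows that the area of
a static planar horizon cannot be computed uniformly from readings of
finite precision, with the halting information placed in the
specification of the examples. Both are reductions from the halting
problem, and neither concerns the evolution of Cauchy data.

Here we show that ${\bf g}$ is undecidable for the Cauchy problem of
one fixed theory of gravity and matter, and that it is strictly harder
than the halting problem. The computation is carried out by the field
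equations, starting from data that contain nothing but its input. To
our knowledge, this is the first proof that black hole formation is
undecidable in such a setting, and the first determination of its
degree. Tao's theorem for nonlinear waves \cite{tao} is the model for
this kind of result, and as in his case the interactions are designed
for the purpose.

Sections \ref{sec:horizon} and \ref{sec:logic} recall what we need
about horizons and about computability. Section \ref{sec:cauchy} states
the main theorem, and Section \ref{sec:optimal} shows that its degree
of unsolvability cannot be raised. The proof occupies Section
\ref{sec:exact} and the Appendix. In Section \ref{sec:self} we draw the
consequences for quantum information and for formal systems. Section
\ref{sec:concl} concludes.

\subsection{Horizons and hidden information \label{sec:horizon}}

Our spacetimes will be spherically symmetric metrics on
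$[0,\infty)\times\RR^3$, with coordinates $(t,y)$, area radius $r=|y|$
and signature $(-+++)$. They are static and asymptotically flat in the
{\em exterior} $r\ge4$. Bob stays at rest at $r=5$. Alice stays at the
center of the body, $r=0$, so that she is in free fall.

An event is {\em visible} if it lies in the chronological past of Bob's
worldline, and {\em hidden} otherwise. Equivalently, it is visible if a
causal curve leads from it to the exterior, and hence to future null
infinity. The hidden events form the black hole region ${\cal B}$,
whose boundary is the event horizon. Note that ${\cal B}$ contains the
causal future of each of its points.

A {\em trapped surface} is a closed spacelike two-surface whose future
null expansions are both negative. Its presence can be recognized in a
bounded part of spacetime, whereas membership of ${\cal B}$ depends on
the whole future. We will find that this familiar difference has an
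exact logical counterpart.

\subsection{Incompleteness and the arithmetical hierarchy \label{sec:logic}}

A set of integers $e$ is $\Sigma_1$, $\Pi_1$ or $\Sigma_2$ if it is
defined by a condition of the form $\exists i\,R$, $\forall i\,R$ or
$\exists i\,\forall j\,R$, respectively, with $R$ decidable. It is {\em
complete} for its class if every set in the class reduces to it by a
computable map. The halting problem is $\Sigma_1$-complete. No
$\Sigma_2$-complete set is decidable even with an oracle for the
halting problem \cite{soare}.

We number the programs of an ordinary programming language by
$e=0,1,2,\dots$, and allow them two output commands, {\sc signal} and
{\sc drop}. A program that drops, or comes to its end, idles for ever
afterwards. The set of programs that drop is $\Sigma_1$-complete, and
the set of those that never signal is $\Pi_1$-complete. The set of
those that signal only finitely often is $\Sigma_2$-complete, being the
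problem of whether a recursively enumerable set is finite \cite{soare}.
We also use the recursion theorem, by which a program may refer to its
own number.

Undecidability is cheap if arbitrary computable initial data are
allowed, since the entire run of a machine can be written into them. We
exclude this by using only {\em semialgebraic} functions, whose graphs
are defined by finitely many polynomial equations and inequalities with
rational coefficients. By Tarski's theorem \cite{tarski}, every
first-order statement about such functions over the real field is
decidable.

\section{Localization of infalling information \label{sec:loc}}

\subsection{Localization viewed as an initial value problem \label{sec:cauchy}}

Let $({\cal N},G)$ be a Riemannian manifold carrying a function $V>0$
and a two-form $\omega$. The fields are a spacetime metric $g$, scalars
$\phi$ with values in ${\cal N}$, and a one-form ${\cal A}$. The
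Lagrangian is
\begin{equation}
\label{eq:lag}
L = R - G_{IJ}(\phi)\nabla_a\phi^I\nabla^a\phi^J - 2V(\phi)
 - {\cal F}_{ab}{\cal F}^{ab},\qquad
{\cal F}=d{\cal A}+\phi^*\omega .
\end{equation}
Writing $E_{ab}=2{\cal F}_{ac}{\cal F}_b{}^c-\frac12 g_{ab}{\cal
F}_{cd}{\cal F}^{cd}$, and $\Gamma^J_{KL}$ for the connection of $G$, the
field equations are
\begin{gather}
\Ric=\phi^*G+Vg+E,\qquad d{\cal F}=\phi^*d\omega,\qquad d{*{\cal F}}=0,
\label{eq:einstein}\\
G_{IJ}\left(\Box\phi^J+\Gamma^J_{KL}\nabla_a\phi^K\nabla^a\phi^L\right)
=\partial_IV+(d\omega)_{IJK}{\cal F}^{ab}\nabla_a\phi^J\nabla_b\phi^K .
\label{eq:scalar}
\end{gather}
Thus $*{\cal F}$ is an ordinary Maxwell field, whose current is built
from first derivatives of the scalars. The stress tensor is that of a
Maxwell field plus that of a sigma model with positive potential, so
every solution obeys the dominant energy condition. In wave and Lorenz
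gauges the equations are quasilinear wave equations with the light
cones of $g$. The standard theory therefore applies: sufficiently
regular data satisfying the constraints have a maximal globally
hyperbolic development, unique up to isometry and gauge \cite{cb}.

\begin{theorem}
\label{thm:main}
Fix an integer $k\ge10$. There are semialgebraic couplings $G,V,\omega$
of class $C^k$ on an open subset ${\cal N}$ of a Euclidean space, and
regular, semialgebraic, asymptotically flat initial data ${\cal D}_e$
on $\RR^3$, $e=0,1,2,\dots$, with the following properties. The data
are identical except for one scalar field, which has the constant value
$e$. The maximal future development $M_e$ of ${\cal D}_e$ is of the
kind described in Section \ref{sec:horizon}, and:
\begin{enumerate}
\item[(i)] $M_e$ contains a trapped surface if and only if program $e$
drops;
\item[(ii)] Alice's event at $t=0$ is hidden if and only if program $e$
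never signals;
\item[(iii)] if program $e$ signals finitely often, Alice enters ${\cal
B}$, while if it signals infinitely often, ${\cal B}$ is empty.
\end{enumerate}
Hence the formation of a trapped surface is $\Sigma_1$-complete, the
invisibility of a specified event is $\Pi_1$-complete, and both the
existence of a black hole and Alice's entry into it are
$\Sigma_2$-complete.
\end{theorem}

We write ${\bf g}_e$ for the proposition that Alice enters the black
hole region of $M_e$. The regularity is finite only because a
semialgebraic cutoff function cannot be infinitely differentiable. With
smooth cutoffs, the same proof gives smooth couplings and data.

\subsection{Localization viewed as a decision problem \label{sec:optimal}}

No choice of matter can make the question harder than in Theorem
\ref{thm:main}, provided that the metric itself can be computed. This
requires neither symmetry nor field equations.

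\begin{proposition}
\label{prop:upper}
Let $g_e$ be Lorentzian metrics on $[0,\infty)\times\RR^3$, with time
function $t$ and with components computable as functions of $(e,t,y)$.
Let Alice and Bob follow timelike lines of constant rational $y$. Then
the invisibility of a rational event is a $\Pi_1$ condition, and the
existence of a hidden event, or of one on Alice's worldline, is a
$\Sigma_2$ condition.
\end{proposition}

\pf A rational event is visible exactly when a polygon with rational
vertices and future timelike edges joins it to Bob's worldline. That a
given edge is timelike is a strict inequality for a computable function
on a compact interval, so it can be confirmed in finitely many steps
when true. Visibility is therefore $\Sigma_1$. If some event is hidden,
so is its open chronological future, which contains a rational event.
Likewise, once Alice is hidden she is hidden at some integer time.
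Quantifying over that event or time gives a $\Sigma_2$ condition. \epf

\section{Towards an undecidable horizon via exact solutions \label{sec:exact}}

We will arrange for a body to approach the formation of a degenerate
horizon, the remaining gap being a decreasing function $\delta(t)$.
Light escapes if $\delta$ lingers, and is confined if $\delta$ closes
quickly. The scalar fields run a program, and each signal makes
$\delta$ linger.

Event horizons that form asymptotically, without trapped surfaces, have
been studied by Barcel\'o, Boyanov, Carballo-Rubio and Garay
\cite{bbcg} and by Booth \cite{booth}; see also Ref. \cite{ku} for
extremality as a threshold of collapse. Our task is to make a single
theory with positive energy realize every schedule $\delta(t)$ that a
program can produce.

Throughout, $S$ is a fixed nondecreasing piecewise polynomial of class
$C^{k+2}$, with rational coefficients, equal to $0$ on $(-\infty,1/4]$
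and to $1$ on $[3/4,\infty)$.

\subsection{A body on the verge of collapse \label{sec:geom}}

Put $u=\sqrt{1+r^2}$ and
\begin{equation}
f=\left(\frac{u-3}{u+1}\right)^2,\qquad
\sigma=1-\frac{1}{100u^3},\qquad
\chi=S(2r-4)\,[1-S(r-3)],\qquad b=\frac{\chi}{\sigma^2r}.
\end{equation}
The only zero of $f$ is a double zero at $r_*=\sqrt8$. The cutoff
$\chi$ equals $1$ on $[5/2,3]$, which contains $r_*$, and vanishes
outside $(2,4)$. Hence $F_1=f+b$ is positive everywhere. For a function
$\delta(t)$ with $|\delta|<1$, define
\begin{equation}
\label{eq:metric}
g=-\sigma^2F\,dv^2+2\sigma\,dv\,dr+r^2d\Omega^2,\qquad
F=f+\delta(t)b,\qquad dv=dt+h\,dr,\qquad h=\frac1{\sigma F_1}.
\end{equation}
Substituting for $dv$ gives
\begin{equation}
\label{eq:ks}
g=g_1+(1-\delta)\frac{\chi}{r}\,dv^2,\qquad
g_1=-\sigma^2F_1dt^2+\frac{dr^2}{F_1}+r^2d\Omega^2 .
\end{equation}
So $g$ is static for $r\le2$ and for $r\ge4$. It is smooth at the
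center, since $f$ and $\sigma$ are smooth functions of $r^2$ and
$f(0)=1$. It is asymptotically flat, since $f=1-8/r+O(r^{-2})$ and
$\sigma=1+O(r^{-3})$.

By Eq. (\ref{eq:ks}), every causal curve of $g$ is causal for $g_1$,
and so has bounded coordinate speed. The slices $t={\rm const}$ are
therefore spacelike Cauchy surfaces, and $t\to\infty$ on every future
inextendible causal curve.

Let $D=\partial_r-h\partial_t$, the radial derivative at fixed $v$. The
vectors
\begin{equation}
\label{eq:frame}
n=\sigma^{-1}D,\qquad l=\partial_t+\tfrac12\sigma^2F\,n
\end{equation}
are null, with $g(l,n)=1$. The future outgoing and ingoing directions
are $l$ and $-n$.

To find the curvature, put $d\varrho=\sigma\,dr$ and $\tilde
F=\sigma^2F$. The radial metric $-\tilde Fdv^2+2\,dv\,d\varrho$ has
Gauss curvature $K=-\frac12\tilde F_{\varrho\varrho}$. The $(n,n)$,
$(l,n)$ and $(l,l)$ components of $\Hess\,r$ are $r_{\varrho\varrho}$,
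$\frac12(\tilde Fr_\varrho)_\varrho$ and $\frac12\tilde
F_vr_\varrho+\frac14\tilde F^2r_{\varrho\varrho}$. The radial part of
the Ricci tensor is $Kg-(2/r)\Hess\,r$. Its angular part is
$Br^2d\Omega^2$, with $r^2B=1-r\Box_2r-|\nabla r|^2$ and $\Box_2$ the
wave operator of the radial metric. The mixed components vanish. With a
dot for $d/dt$ and a prime for $d/dr$, this gives
\begin{align}
\nu&\equiv\Ric(n,n)=\frac{2\sigma'}{\sigma^3r}>0, &
\Ric(l,l)&=-\frac{\dot\delta\chi}{\sigma r^2}+\frac14\sigma^4F^2\nu,
\label{eq:ric1}\\
A&\equiv\Ric(l,n)=-\frac{D\big(\sigma^{-1}D(\sigma^2F)\big)}{2\sigma}
-\frac{D(\sigma F)}{\sigma r}, &
B&=\frac1{r^2}-\frac{D(\sigma rF)}{\sigma r^2}.
\label{eq:ric2}
\end{align}
We write $A=A_0+A_1$ and $B=B_0+B_1$, where $A_0,B_0$ are the values
for $\delta\equiv0$. The remainders $A_1,B_1$ are linear in
\begin{equation}
j=(\delta,\dot\delta,\ddot\delta),
\end{equation}
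with bounded coefficients that depend only on $r$ and vanish outside
$[2,4]$.

\subsection{Matter that supports the body \label{sec:matter}}

Take the magnetic field
\begin{equation}
\label{eq:omega}
\omega=Q\sin\vartheta\,d\vartheta\wedge d\varphi,\qquad
Q=\frac{\sqrt{24}\,r^3}{u(u+1)^2},\qquad \mu\equiv\frac{Q^2}{r^4}.
\end{equation}
It is smooth at the center because $Q/r^3$ is a smooth function of
$r^2$. Its dual is a function of $r$ times $dt\wedge dr$, and so is
closed. For ${\cal F}=\omega$, the tensor $E$ equals $-\mu g$ in the
radial directions and $+\mu g$ in the angular ones. Now define
\begin{equation}
\label{eq:VH}
V=A_0+\mu+A_1+B_1-\tfrac12\sigma^2\nu\,\delta b,\qquad
H=\Ric-Vg-E .
\end{equation}
From here on we regard $V$ and the coefficients of the quadratic form
$H$ in $(dt,dy)$ as functions of $y$ and of three independent numbers
$j$. They are semialgebraic and of class $C^k$.

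The tensor $H$ is what the gradients of the scalars must supply, so it
has to be positive. The particular choice of $V$ is made for the sake
of part (b) below, which will keep gravity from disturbing the
computation.

\begin{lemma}
\label{lem:pos}
Let $J_\varepsilon$ be the set of $j$ with
$|\delta|,|\dot\delta|,|\ddot\delta|<\varepsilon$ and $\dot\delta<0$.
There is a rational $\varepsilon\in(0,1)$ such that:
\begin{enumerate}
\item[(a)] for all $j\in J_\varepsilon$ and all $y$, we have $V>0$ and
$H$ is positive definite;
\item[(b)] if the metric $g$ is held fixed at the value given by $j$,
then $g^{ab}H_{ab}(y,\tilde\jmath)+2V(y,\tilde\jmath)$ is independent
of $\tilde\jmath$.
\end{enumerate}
\end{lemma}

\pf The $(n,n)$ and $(l,l)$ components of $H$ are those of Eq.
(\ref{eq:ric1}). Its angular part is $Wr^2d\Omega^2$, and we put
$Z=H(l,n)$. From Eqs. (\ref{eq:ric2}) and (\ref{eq:VH}),
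\begin{align}
Z&=A-V+\mu=-B_1+\tfrac12\sigma^2\nu\,\delta b
=\frac{\delta\chi'-h\dot\delta\chi}{\sigma^2r^2},
\label{eq:Z}\\
W&=B-V-\mu=W_0-A_1+\tfrac12\sigma^2\nu\,\delta b,\qquad
W_0\equiv B_0-A_0-2\mu .
\label{eq:W}
\end{align}

We first estimate $W_0$ and $V_0\equiv A_0+\mu$. Differentiation gives
\begin{equation}
\bar B\equiv\frac{1-(rf)'}{r^2}=\frac{24}{u(u+1)^3},\qquad
\bar A\equiv-\frac{(rf)''}{2r}=\bar B\,\frac{1+3u-2u^2}{2u^2},\qquad
\mu=\bar B\,\frac{u-1}{u}.
\end{equation}
With $Y=(\sigma''f+\frac32\sigma'f')/\sigma$, Eq. (\ref{eq:ric2}) reads
$A_0=\bar A-Y-\sigma'f/(\sigma r)$ and $B_0=\bar B-\sigma'f/(\sigma
r)$. Therefore
\begin{equation}
V_0=\frac{12}{u^3(u+1)^2}-Y-\frac{\sigma'f}{\sigma r},\qquad
W_0=\frac{12r^2}{u^3(u+1)^4}+Y .
\end{equation}
We have $0\le f\le1$, $|f'|\le2r/u^2$, $\sigma\ge0.99$,
$\sigma'=0.03\,ru^{-5}$ and $\sigma''=0.03\,u^{-5}-0.15\,r^2u^{-7}$.
Hence $|\sigma Y-0.03fu^{-5}|\le0.24\,r^2u^{-7}$. Using $u+1\le2u$ and
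$r\le u$, we obtain
\begin{equation}
\label{eq:static}
V_0\ge2u^{-5},\qquad W_0\ge0.03fu^{-5}+\tfrac12r^2u^{-7}>0 .
\end{equation}

For $r\le2$ and $r\ge4$ we have $V=V_0$, $Z=0$ and
\begin{equation}
H=\frac{\sigma'}{\sigma r}\left(\sigma^2f^2dt^2+dr^2\right)+W_0r^2d\Omega^2 .
\end{equation}
This is positive definite. That includes the center, where
$\sigma'/(\sigma r)$ and $W_0$ both equal $0.03/\sigma(0)$.

On $[2,4]$, $V-V_0$ and $W-W_0$ are $O(\varepsilon)$, so $V$ and $W$
are positive for small $\varepsilon$. Since $\nu>0$, it remains to show
that $Z^2<\nu H(l,l)$. By Eqs. (\ref{eq:ric1}) and (\ref{eq:Z}), it
suffices that
\begin{equation}
\label{eq:det}
\frac{2h^2\dot\delta^2\chi^2}{\sigma^4r^4}+\frac{2\delta^2\chi'^2}{\sigma^4r^4}
<\frac{\nu|\dot\delta|\chi}{\sigma r^2}+\frac14\sigma^4F^2\nu^2 .
\end{equation}
For small $\varepsilon$, the first term on the left is at most half of
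the first term on the right. On $[5/2,3]$ we have $\chi=1$, $\chi'=0$
and $\dot\delta\ne0$, so the inequality follows. On the rest of
$[2,4]$, $F$ has a positive lower bound for small $\varepsilon$, and
the second term on the right exceeds the second on the left, which is
$O(\varepsilon^2)$. This proves (a).

For (b), let a tilde mark quantities evaluated at $\tilde\jmath$. By
Eq. (\ref{eq:frame}), $\tilde n=n$ and $l=\tilde
l-\frac12\sigma^2(\tilde\delta-\delta)b\,n$. Adding Eqs. (\ref{eq:VH}),
(\ref{eq:Z}) and (\ref{eq:W}) gives $\tilde Z+\tilde W+\tilde
V=B_0-\mu+\frac12\sigma^2\nu\,\tilde\delta b$. Thus
\begin{equation}
g^{ab}\tilde H_{ab}+2\tilde V
=2(\tilde Z+\tilde W+\tilde V)-\sigma^2\nu(\tilde\delta-\delta)b
=2(B_0-\mu)+\sigma^2\nu\,\delta b ,
\end{equation}
in which $\tilde\jmath$ does not appear. \epf

We can now let an arbitrary dynamical system drive the geometry. Two
devices are borrowed. One is to use the coordinates as scalar fields,
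with a target metric read off from the Ricci tensor; see Ref.
\cite{kno} and the works cited there. The other is Ma\~n\'e's
\cite{mane}: the orbits of a vector field extremize the square of the
deviation from it. Lemma \ref{lem:pos}(b) is what allows the two to be
combined.

\begin{lemma}
\label{lem:real}
Let $P$ be a $C^{k+1}$ vector field and $\Delta$ a smooth function on
an open subset of $\RR^N$, all three being semialgebraic. Put
$j(x)=(\Delta,P\Delta,P^2\Delta)(x)$ and ${\cal U}=\{x:j(x)\in
J_\varepsilon\}$. On ${\cal N}=\RR\times\RR^3\times{\cal U}$, with
coordinates $(t,y,x)$, take $\omega$ from Eq. (\ref{eq:omega}) and
\begin{equation}
\label{eq:target}
G=H\big(y,j(x)\big)+|dx-P(x)\,dt|^2,\qquad V=V\big(y,j(x)\big).
\end{equation}
Let $x(t)$, $t\ge0$, be any solution of $\dot x=P(x)$ that stays in
${\cal U}$. Then the metric (\ref{eq:metric}) with
$\delta(t)=\Delta(x(t))$, together with $\phi=(t,y,x(t))$ and ${\cal
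A}=0$, solves the field equations. It is the maximal future development
of its data at $t=0$.
\end{lemma}

\pf By Lemma \ref{lem:pos}(a), $G$ is Riemannian and $V>0$. Along the
solution, $j(x(t))=(\delta,\dot\delta,\ddot\delta)$ and the pullback of
$dx-P\,dt$ vanishes. So $\phi^*G=H$, and Einstein's equation holds by
Eq. (\ref{eq:VH}). Maxwell's equations were checked after Eq.
(\ref{eq:omega}).

Let ${\cal E}_I$ be the Euler--Lagrange expressions of the scalars, and
vary the fields $x$ alone. The term $|dx-P\,dt|^2$ has zero first
variation, being quadratic in a quantity that vanishes. The only other
dependence of $L$ on $x$ is through $g^{ab}H_{ab}+2V$, which is
unchanged by Lemma \ref{lem:pos}(b). Hence the $x$ components of ${\cal
E}_I$ vanish. Since the Einstein and Maxwell equations hold,
diffeomorphism invariance gives ${\cal E}_I\partial_a\phi^I=0$. The
first four scalars are the coordinates, so the remaining four
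components vanish too.

Suppose that a larger development had a further point to the future of
the initial slice. A timelike curve from the slice to that point would
leave our spacetime at some first event. Before that event it would be
future inextendible in our spacetime, so $t\to\infty$ along it. But $t$
is one of the scalar fields, and is continuous on the larger
development. This is a contradiction. \epf

\subsection{Escape and confinement of light \label{sec:light}}

The following lemma supplies the dynamical system. It is proved in the
Appendix.

\begin{lemma}
\label{lem:flow}
There is an $\varepsilon_1>0$ such that the following holds for all
rational $\varepsilon_0\in(0,\varepsilon_1]$ and $\lambda\in(0,1)$.
There is a semialgebraic $C^{k+1}$ vector field $P$ on a half-space
$\{w>0\}$ of $\RR^N$, two of whose coordinates are called $w$ and $m$.
There are points $x_e$ that differ only in one other coordinate, equal
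to $e$, and $P(x_e)$ is independent of $e$. The trajectory from $x_e$
exists for all $t\ge0$, and with $\Delta=\varepsilon_0(w^{-2}-m)$:
\begin{enumerate}
\item[(a)] it stays in ${\cal U}$, with $w(0)=1$, $w$ increasing to
infinity, $m(0)=0$ and $m\ge0$;
\item[(b)] $m=1$ at late times if program $e$ drops, and $m\equiv0$
otherwise;
\item[(c)] each signal produces a time interval on which $m=0$, $\dot
w=\lambda$, and $w$ grows by a factor between $3/2$ and $2$; if there
are infinitely many signals, such intervals occur arbitrarily late;
\item[(d)] $\dot w=1$ at late times if there are finitely many signals,
and at all times if there are none.
\end{enumerate}
\end{lemma}

\noindent{\em Proof of Theorem \ref{thm:main}.} By Eq.
(\ref{eq:frame}), outgoing radial light rays obey $\dot r=c$, where
\begin{equation}
c=\frac{l(r)}{l(t)}=\frac{\sigma F}{2-F/F_1}.
\end{equation}
Every future causal curve obeys $\dot r\le c$, and $c$ is nondecreasing
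in $\delta$. Put $z=r-r_*$. The zero of $f$ is double, and $b$ is
positive near it. So there are constants $c_->0$ and $c_+\ge1$ such
that
\begin{equation}
\label{eq:speed}
c_-(z^2+\delta)\le c\le c_+(z^2+\delta)\qquad
(0\le r\le4,\quad 0\le\delta<1).
\end{equation}
The equation for light rays is thus comparable to a Riccati equation.
The two estimates below are the two sides of Kneser's classical
oscillation threshold $\delta\sim t^{-2}$ \cite{kneser}.

Choose the rational constants, in this order, so that
\begin{equation}
\label{eq:const}
\varepsilon_0\le\min\{\varepsilon_1,\,1/(4c_+^2)\},\qquad
\lambda\le\min\{1/2,\,c_-\sqrt{\varepsilon_0}/(4\pi)\}.
\end{equation}
Lemmas \ref{lem:real} and \ref{lem:flow} now give one theory and, for
each $e$, a maximal development $M_e$. Its data ${\cal D}_e$ are
determined by $x_e$ and $P(x_e)$, with $\delta(0)$ and $\dot\delta(0)$
independent of $e$. They are therefore semialgebraic, and differ only
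as stated.

{\em A signal lets light escape.} Consider an interval as in Lemma
\ref{lem:flow}(c), with $w=w_1$ at its start. It lasts at least
$w_1/(2\lambda)$, and during it
$\delta\ge\delta_1\equiv\varepsilon_0/(4w_1^2)$. By Eq.
(\ref{eq:speed}), an outgoing ray that is in $r<4$ at its start reaches
$r=4$ in a time less than
\begin{equation}
\int_{-\infty}^{\infty}\frac{dz}{c_-(z^2+\delta_1)}
=\frac{2\pi w_1}{c_-\sqrt{\varepsilon_0}}\le\frac{w_1}{2\lambda}.
\end{equation}
Every event earlier than the interval is therefore visible. One signal
makes Alice's initial event visible, and infinitely many make ${\cal
B}$ empty.

{\em Silence confines light.} Suppose that $\dot w=1$ for all $t\ge
t_1$, and put $z_b=-1/(2c_+w)$. Since $\delta\le\varepsilon_0/w^2$,
causal curves in $r\le4$ satisfy $\dot z\le
c_+(z^2+\varepsilon_0/w^2)$. On the other hand, by Eq.
(\ref{eq:const}),
\begin{equation}
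\dot z_b=\frac1{2c_+w^2}\ge c_+\left(z_b^2+\frac{\varepsilon_0}{w^2}\right).
\end{equation}
By comparison of ordinary differential equations, no future causal
curve leaves the region $\{t\ge t_1,\ z\le z_b\}$. This region lies in
$r<r_*$, so it is hidden. It contains Alice's worldline from $t_1$ on,
because $z_b\ge-1/2>-r_*$. By Lemma \ref{lem:flow}(d), such a $t_1$
exists if there are finitely many signals, and $t_1=0$ will do if there
are none. This proves (ii) and (iii).

{\em Trapped surfaces.} If the program drops, then $\delta<0$ at late
times, so $F<0$ at $r_*$. Both $l(r)=\sigma F/2$ and $-n(r)=-1/\sigma$
are then negative, and the sphere $r=r_*$ is trapped.

If it never drops, then $\delta>0$ and $F>0$ everywhere, so
$\partial_t$ is future timelike. Moreover the Lie derivative ${\cal
L}_{\partial_t}g=-\dot\delta(\chi/r)\,dv^2$ is positive semidefinite.
The first variation of the area of any closed spacelike surface along
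$\partial_t$ is therefore nonnegative. For a trapped surface it is
negative along every future timelike field. So there is no trapped
surface, spherical or otherwise (this type of argument is due to Mars
and Senovilla \cite{ms}). This proves (i). The completeness statements
follow from Section \ref{sec:logic}. \epf

\section{Towards incompleteness via self-reference \label{sec:self}}

\subsection{What can be read outside \label{sec:read}}

We first check that ${\bf g}_e$ is indeed a statement about
information. Let $\Phi$ be a free, massless, minimally coupled quantum
test field on $M_e$ \cite{dimock}, in any state for which its
expectation values exist. Alice writes a message by acting on $\Phi$ in
a small neighborhood $O$ of an event $p$ on her worldline, with
$t(p)>0$. It is to be read in the exterior, at times later than $O$.

\begin{proposition}
\label{prop:read}
If $O\subset{\cal B}$, no operation in $O$ changes the expectation of
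any later exterior observable. If $p$ is visible, then however small
$O$ is, some unitary operation in $O$ changes the expectation of a
later exterior observable.
\end{proposition}

\pf In the first case, the later exterior is spacelike to $O$, so the
two sets of observables commute.

In the second, let $t_0=t(p)$. The visible region is open, so we may
choose $r_0>0$ such that the ball $\{t=t_0,\ r\le r_0\}$ is visible and
lies in $O$. Let $\Phi_0$ be a spherically symmetric classical solution
with $\Phi_0=0$ at $t_0$, and with $\partial_t\Phi_0$ positive for
$r<r_0$ and zero for $r\ge r_0$. A Weyl operator localized in $O$
displaces $\Phi$ by $\Phi_0$. It suffices to show that $\Phi_0$ does
not vanish throughout the later exterior.

In double null coordinates $(U,v)$, the function $\psi=r\Phi_0$ obeys
$\partial_U\partial_v\psi=(r^{-1}\partial_U\partial_vr)\psi$. It
vanishes on the outgoing ray from $(t_0,r_0)$, and that ray enters the
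exterior. If $\Phi_0$ vanished in the later exterior, $\psi$ would also
vanish on a short ingoing segment starting from a late point of the
ray. By uniqueness for the characteristic problem, it would vanish on
the rectangle spanned by the ray and the segment. That rectangle
contains the beginning of the ingoing ray from $(t_0,r_0)$. But
Riemann's formula gives $\psi>0$ on that ray just after $(t_0,r_0)$,
because the Riemann function is close to $1$ over short distances. This
is a contradiction. \epf

Thus, if ${\bf g}_e$ is true, there is a time after which nothing that
Alice writes can be detected outside. If it is false, she can leave a
detectable message at every time.

\subsection{G\"odel sentences for black hole formation \label{sec:godel}}

The proof of Theorem \ref{thm:main} is ordinary mathematics, and can be
carried out in Zermelo--Fraenkel set theory with choice (ZFC). We can
therefore let the scalar fields search for proofs about the very
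spacetime that they generate.

\begin{theorem}
\label{thm:godel}
Let ${\cal T}$ be a consistent, recursively axiomatized extension of
ZFC.
\begin{enumerate}
\item[(a)] One can compute numbers $e$ and $e'$ such that ${\bf g}_e$
is true, ${\bf g}_{e'}$ is false, and ${\cal T}$ neither proves nor
refutes either of them.
\item[(b)] One can compute an $e$ for which ZFC proves that $M_e$
contains a black hole if and only if ${\cal T}$ is consistent.
\item[(c)] No algorithm with an oracle for the halting problem decides
${\bf g}_e$ for all $e$. If the arithmetical theorems of ${\cal T}$ are
true, then some ${\bf g}_e$ remains undecided even after all true
$\Pi_1$ sentences are added to ${\cal T}$.
\end{enumerate}
\end{theorem}

\pf For (a) we use Rosser's device \cite{rosser}. By the recursion
theorem, there is a program $e$ that searches through the proofs of
${\cal T}$ for one of ${\bf g}_e$ or of $\neg{\bf g}_e$. If it first
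finds a proof of ${\bf g}_e$, it signals for ever. If it first finds a
proof of $\neg{\bf g}_e$, it idles for ever. Either discovery would be
a finite computation, which ZFC could verify. Using Theorem
\ref{thm:main}(iii), ${\cal T}$ would then also prove the negation of
the sentence found. By consistency, the search never ends, and ${\bf
g}_e$ is independent of ${\cal T}$. If the program is silent while it
searches, ${\bf g}_e$ is true. The variant $e'$ that signals after
every proof examined is independent for the same reason, and ${\bf
g}_{e'}$ is false.

For (b), take the program that searches silently for a contradiction in
${\cal T}$, and signals for ever if it finds one.

The first claim of (c) follows from $\Sigma_2$-completeness. For the
second, note that the theorems of the enlarged theory can be listed
with a halting oracle, and that its arithmetical theorems are true.
Each ${\bf g}_e$ is provably equivalent to an arithmetical sentence. If
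the enlarged theory settled every ${\bf g}_e$, a search through its
theorems would contradict the first claim. \epf

Part (a) gives a literal version of the suggestion in Ref. \cite{sh}
that a black hole could exist without a consistent formal system being
able to establish it. Such a black hole has no trapped surface, and
this is no accident: in our family, the formation of a trapped surface
is provable whenever it occurs.

Part (c) bears on the comparison, made in the same paper, between the
infalling observer and a relativistic hypercomputer. A device that
solves the halting problem, such as the one described in Ref. \cite{en},
would tell Alice whether a trapped surface will form. It would even
tell her whether she is inside the horizon at the initial moment. Its
answers to finitely many halting questions would not in general tell
her whether she will ever cross it. Nor can Bob learn this in the
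limit. By Shoenfield's limit lemma \cite{soare}, no computable sequence
of guesses converges to the truth value of ${\bf g}_e$ for every $e$.

\section{Conclusions \label{sec:concl}}

Whether infalling information passes behind an event horizon is subject
to G\"odel incompleteness in the strict sense. This is so in one fixed
theory with a well-posed initial value problem and the dominant energy
condition, for data of finite algebraic description. Trapped surfaces
lie at the level of the halting problem. Event horizons lie exactly one
level above it, and cannot lie higher in computable spacetimes.

The scope of the result should be stated plainly. The couplings are
constructed for the purpose, and the target manifold is not claimed to
be complete. We have proved nothing about the vacuum equations or about
observed forms of matter. The data are exact, and we make no claim of
stability under perturbation. Finally, the quantum field is a test
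field, so the back-reaction of Hawking radiation is not included. In
particular, our theorems establish the incompleteness anticipated in
Ref. \cite{sh}, but neither use nor support its further suggestion that
semiclassical gravity is inconsistent. The self-reference exhibited
here takes place inside regular solutions, and limits only what can be
proved about them.

\appendix

\section{Computation by a semialgebraic flow \label{sec:machine}}

We prove Lemma \ref{lem:flow}. Simulating machines by clocked flows is
a standard technique \cite{moore,branicky}, and we use Bennett's method
of keeping a history to make each step reversible \cite{bennett}. We
give the details because we need exact timing and semialgebraic
functions.

Fix a universal counter machine \cite{minsky}. Its configuration is a
vector $p$ of nonnegative integers, consisting of a control state $q$
and the contents of the counters. Started in state $0$, with $e$ in the
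first counter and the others empty, it runs program $e$. It visits a
state $q_{\rm s}$ once for each signal, and a state $q_{\rm d}$ once if
the program drops. It never stops, idling being a loop through another
state.

Each step applies one of finitely many rules $p\mapsto p+v_i$,
$i=1,\dots,J$. The rule is selected by the value of $q$ and possibly by
whether one counter is zero. On the nonnegative integers, $S(\xi)$ is
the indicator of $\xi\ge1$. On all integers,
$I(\xi)=S(\xi+1)[1-S(\xi)]$ is the indicator of $\xi=0$. Products of
these give semialgebraic $C^{k+2}$ functions $I_i(p)$ which, on
configurations, indicate that rule $i$ applies.

Adjoin a real history variable $s$. With $M=2J+1$ and $\hat
I(\xi)=S(\xi+1)[1-S(\xi-1)]$, define
\begin{align}
\Psi(p,s)&=\sum_{i=1}^JI_i(p)\left(p+v_i,\ \frac{s+2i}{M}\right), &
\hat\Psi(p,s)&=\sum_{i=1}^J\hat I(Ms-2i)\,\big(p-v_i,\ Ms-2i\big).
\end{align}
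The function $\hat I$ equals $1$ on $[0,1]$ and vanishes outside
$(-1,2)$. Thus, if $p$ is a configuration and $s\in[0,1]$, then $\Psi$
performs one step, keeps $s$ in $[0,1]$, and satisfies
$\hat\Psi(\Psi(p,s))=(p,s)$.

The clock is a point $(\gamma_1,\gamma_2)=(\cos\tau,\sin\tau)$. Put
$\rho(\gamma_1,\gamma_2)=\gamma_1S'(\gamma_2)S(2\gamma_1)$. On the unit
circle this equals $\frac{d}{d\tau}S(\sin\tau)$ in the first quadrant
and vanishes elsewhere. Hence
\begin{equation}
\rho_1=\rho(\gamma_1,\gamma_2),\quad
\rho_2=\rho(\gamma_2,-\gamma_1),\quad
\rho_3=\rho(-\gamma_1,-\gamma_2),\quad
\rho_4=\rho(-\gamma_2,\gamma_1)
\end{equation}
are nonnegative pulses of unit integral, supported inside the four
successive quadrants. The function $\zeta=S(2\gamma_1)S(2\gamma_2)$ is
also supported inside the first quadrant, and equals $1$ for
$\pi/6\le\tau\le\pi/3$.

Let $a$ and $\bar a$ be two registers of the form $(p,s)$, and let
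$q(a)$ be the first entry of $a$. On the space of $x=(a,\bar
a,\gamma_1,\gamma_2,w,m)$, define $P_0$ by
\begin{gather}
\frac{da}{d\tau}=-\rho_2\hat\Psi(\bar a)+\rho_3\bar a,\qquad
\frac{d\bar a}{d\tau}=\rho_1\Psi(a)-\rho_4a,\nonumber\\
\frac{d\gamma_1}{d\tau}=-\gamma_2,\qquad
\frac{d\gamma_2}{d\tau}=\gamma_1,\qquad
\frac{dw}{d\tau}=w,\qquad
\frac{dm}{d\tau}=\rho_1I\big(q(a)-q_{\rm d}\big).
\end{gather}
At the initial point $x_e$, the register $a$ holds the initial
configuration with $s=0$, and $\bar a=0$, $(\gamma_1,\gamma_2)=(1,0)$,
$w=1$, $m=0$.

In each quadrant one register is at rest, and the other moves along a
straight line. If $a_i=\Psi^i(a_0)$, the four quadrants act as
\begin{equation}
(a_i,0)\to(a_i,a_{i+1})\to(0,a_{i+1})\to(a_{i+1},a_{i+1})\to(a_{i+1},0).
\end{equation}
So each turn of the clock performs exactly one step. During the first
quadrant, $a$ holds the current configuration. Thus $m$ rises from $0$
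to $1$ at the drop, if there is one, and is otherwise constant. This
gives (b).

Finally, set
\begin{equation}
\beta=1-(1-\lambda)\,\zeta\,I\big(q(a)-q_{\rm s}\big)\in[\lambda,1],\qquad
P=\frac{\beta}{w}\,P_0 .
\end{equation}
This vector field is semialgebraic and of class $C^{k+1}$. It has the
same orbits as $P_0$, with $w=\exp\tau$ and $\dot w=\beta$. In
particular, $t$ and $\tau$ tend to infinity together. At $x_e$ all the
pulses and $\zeta$ vanish, so $P(x_e)$ does not depend on $e$.

Except in a turn that begins in state $q_{\rm s}$, we have $\beta=1$,
which gives (d). In such a turn, $\beta=\lambda$ on an interval of
length $\pi/6$ in $\tau$. Over this interval $w$ grows by the factor
$\exp(\pi/6)\in(3/2,2)$, and $m=0$ because no signal follows a drop.
This gives (c).

For (a), we have $|\delta|\le\varepsilon_0$ and
\begin{equation}
\dot\delta=-\varepsilon_0\,\frac{\beta}{w}\left(\frac2{w^2}+\frac{dm}{d\tau}\right)<0,
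\qquad
\ddot\delta=\frac{\beta}{w}\,\frac{d\dot\delta}{d\tau}.
\end{equation}
The register $a$ is constant wherever $\rho_1$ or $\zeta$ is nonzero.
Hence $dm/d\tau$, $d^2m/d\tau^2$ and $d\beta/d\tau$ are bounded by
constants that depend only on $S$. Since $w\ge1$ and $\beta\le1$, it
follows that $|\delta|,|\dot\delta|,|\ddot\delta|\le C\varepsilon_0$,
with $C$ independent of $e$ and $\lambda$. Any
$\varepsilon_1<\varepsilon/C$ completes the proof. \epf

\end{document}
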